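\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Spatial Asymptotics of Unbounded Toda Solutions]{On the Spatial Asymptotics of Unbounded Solutions of the Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Toda lattice, spatial asymptotics, unbounded initial data, dispersive focusing, Toda hierarchy, Kac--van Moerbeke hierarchy}
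\subjclass[2020]{Primary 37K60, 37K40; Secondary 37K10, 37K15}

\begin{abstract}
We study solutions of the Toda lattice whose initial data may grow at any sublinear rate. The growth rate
is shown to be preserved, and so is the size of the remainder relative to a slowly varying background,
provided it is measured in $\ell^2$ over one domain of dependence. In weighted $\ell^p$ norms the remainder
loses the power $|1/2-1/p|$ of the amplitude, and this loss is optimal. In particular, a slowly varying
leading term of order $n^\gamma$, $0<\gamma<1$, is time independent if the remainder is $o(n^{\gamma/2})$,
but it need not be if the remainder is $O(n^{\gamma/2})$. The persistence results are carried over to the
Toda and Kac--van Moerbeke hierarchies.
\end{abstract}

\maketitle

\section{Introduction}

Bondareva and Shubin \cite{bo}, \cite{bs} solved the Korteweg--de Vries equation for growing initial data
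with an asymptotic expansion in powers of the spatial variable, and they observed that the leading term
does not change with time. For the Toda lattice \cite{ta}, which in Flaschka's variables \cite{fl} reads
\be\label{toda}
\begin{aligned}
\dot a(n,t) &= a(n,t)\big(b(n+1,t)-b(n,t)\big),\\
\dot b(n,t) &= 2\big(a(n,t)^2-a(n-1,t)^2\big), \qquad n\in\Z,
\end{aligned}
\ee
a counterpart was found by Teschl \cite[Thm.~2.5]{te}. It says that if the differences of a bounded
background lie in a weighted $\ell^p$ space, then a perturbation from this space stays in it for all times.
See \cite{emt} for time dependent backgrounds and \cite{mi} for the Ablowitz--Ladik system. These results
concern bounded solutions, and so they leave out the growing data which motivated the question.

The existence theory for unbounded data is much more recent. Aggarwal \cite[Prop.~4.7]{ag} constructed
solutions for data of order $O(|n|^\gamma)$, $\gamma<1$. Kotani, Xu, and Zhang \cite{kxz} treated a spectrally
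defined class containing all data of order $o(|n|)$, and Zhang \cite{zh} showed that this class consists
exactly of the data with a global classical solution, which is moreover unique. The behavior of these
solutions for large $n$ is not described there. In fact, it is stated as an open problem in \cite{kxz}
whether the property $a,b=o(|n|)$ is preserved.

We answer this question affirmatively and extend Teschl's theorem to all data of sublinear growth
(Theorem~\ref{thmmain}). To give an example, suppose that the initial data are $o(|n|)$ and satisfy
\be\label{ex0}
a(n,0)=\alpha n^\gamma+o(n^{\gamma/2}),\qquad b(n,0)=\beta n^\gamma+o(n^{\gamma/2}),\qquad n\to\infty,
\ee
with $\alpha>0$, $\beta\in\R$, and $0<\gamma<1$. Then for every $t\in\R$
\be\label{ext}
a(n,t)=\alpha n^\gamma+o(n^{\gamma}),\qquad b(n,t)=\beta n^\gamma+o(n^{\gamma}),\qquad n\to\infty.
\ee
More generally, a remainder $O(n^\delta)$ turns into explicit correction terms plus a remainder
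$O(n^{\delta+\gamma/2})$, and complete asymptotic expansions are preserved (Theorem~\ref{thmexp}).

Let us comment on the exponents. The restriction to sublinear growth is necessary, since at linear growth
the leading term can change and blow up. The gap between the remainders in \eqref{ex0} and \eqref{ext} has no
analog for bounded solutions. It arises because about $n^\gamma$ sites influence the site $n$ in unit time,
and a small wave spread over these sites can focus at $n$. This resembles the dispersive blow-up of Bona
and Saut \cite{bosa}. Theorem~\ref{thmsharp} shows that the gap is exactly right: if $o(n^{\gamma/2})$ is
replaced by $O(n^{\gamma/2})$, then \eqref{ext} can fail. We prove this for the pure powers in \eqref{ex0} when
$\gamma\le 2/3$. For $2/3<\gamma<1$ our counterexample uses a slowly varying leading term which is only
asymptotic to these powers. Optimality is proved for \eqref{toda} only, while the persistence results hold
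for the whole hierarchy.

\section{The Cauchy problem for data of sublinear growth}\label{seccp}

We write $u=(a,b)$, $|u|=|a|+|b|$, and $\jb{n}=1+|n|$. The shifts are $(S^\pm f)(n)=f^\pm(n)=f(n\pm1)$, and
$\partial f=f^+-f$. All sequences are real, and initial data satisfy $a(n,0)\ne0$ (except for the
truncations used in the proof of Theorem~\ref{thmgrowth}). Growth is measured by an envelope $\rho$.

\begin{hypo}\label{hrho}
The sequence $\rho:\Z\to[1,\infty)$ satisfies $\partial\rho(n)\to0$ as $|n|\to\infty$.
\end{hypo}

This is assumed throughout Sections~\ref{seccp} and \ref{secopt}. It implies that $\rho(n)=o(|n|)$ and that
$\rho^\pm/\rho$ is bounded. Conversely, every $u=o(|n|)$ is dominated by such an envelope, namely by
\be\label{env}
\rho(n)=1+\inf_{\eps>0}\Big(\eps|n|+\sup_m\big(|u(m)|-\eps|m|\big)\Big),
\ee
which is concave and nondecreasing in $|n|$ and of order $o(|n|)$. Let $M_\rho$ be the space of all $u$ with
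$\|u\|_\rho=\sup_n|u(n)|/\rho(n)<\infty$. A \emph{solution in $M_\rho$} is a solution of \eqref{toda} whose
components are $C^1$ in $t$ and for which $\|u(t)\|_\rho$ is locally bounded.

We begin with a standard bound on the propagation of differences (cf.\ \cite{ist}).

\begin{lemma}\label{lemloc}
Suppose two solutions $u$, $u'$ coincide at $t=0$ on the sites $|m-n|\le j$ and are bounded by $M\ge1$ on
these sites for $0\le t\le T$. Then, with an absolute constant $C_1$,
\be\label{loc}
|u(n,t)-u'(n,t)|\le 2M\,(C_1Mt/j)^j,\qquad 0\le t\le T.
\ee
\end{lemma}

\begin{proof}
The quantities $d_i(t)=\max_{|m-n|\le i}|u(m,t)-u'(m,t)|$ satisfy $d_j\le2M$ and
$d_i(t)\le CM\int_0^td_{i+1}(\tau)\,d\tau$ for $i<j$. Iterate and use $j!\ge(j/\E)^j$.
\end{proof}

Recall that \eqref{toda} is the Lax equation $\dot H=PH-HP$ for
\be
H=aS^++a^-S^-+b,\qquad P=aS^+-a^-S^-.
\ee
For bounded solutions $\|H(t)\|$ is constant. A weighted version of this fact controls the growth of
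unbounded ones. Existence alone is known from \cite{ag}, \cite{kxz}, \cite{zh}, and the approximation by
finite lattices is used as in \cite{ag}. The new point is the estimate \eqref{growth}.

\begin{theorem}\label{thmgrowth}
For every $u(0)\in M_\rho$ there is a unique global solution in $M_\rho$. For every $T>0$ it satisfies
\be\label{growth}
|u(n,t)|\le C_0\|u(0)\|_\rho\max(\rho(n),\Gamma),\qquad |t|\le T,
\ee
where $C_0$ is absolute and $\Gamma$ depends only on $\rho$, $T$, and an upper bound for $\|u(0)\|_\rho$.
\end{theorem}

\begin{proof}
Put $\rho_\Gamma=\max(\rho,\Gamma)$ and $L_\Gamma=\sup_n|\partial\rho_\Gamma(n)|$. We have
$|\partial\rho_\Gamma|\le|\partial\rho|$, and $\partial\rho_\Gamma$ vanishes on any given finite set once
$\Gamma$ is large. Hence $L_\Gamma\to0$ as $\Gamma\to\infty$, and we can assume $L_\Gamma\le1$.

Replace $u(n,0)$ by zero for $|n|>N$. Then \eqref{toda} is a finite system and $H$, $P$ have finite rank. Set
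\[
X=\rho_\Gamma^{-1/2}H\rho_\Gamma^{-1/2},\qquad Y=\rho_\Gamma^{-1/2}P\rho_\Gamma^{1/2}.
\]
Since $X$ is tridiagonal and $\frac12\le\rho_\Gamma^+/\rho_\Gamma\le2$, the norm $\|X\|$ is comparable to
$\|u\|_{\rho_\Gamma}$ with absolute constants. The Lax equation becomes $\dot X=YX+XY^*$. Thus
$X(t)=U(t)X(0)U(t)^*$, where $\dot U=YU$ and $U(0)=1$, and therefore
\be\label{normX}
\|X(t)\|\le\|X(0)\|\exp\Big|\int_0^t\|Y+Y^*\|\,d\tau\Big|.
\ee
The matrix $Y+Y^*$ is tridiagonal with zero diagonal, and its $(n,n+1)$ entry equals that of $X$ times
$\partial\rho_\Gamma(n)$. Hence $\|Y+Y^*\|\le2L_\Gamma\|X\|$. Because $\|X(0)\|\le C\|u(0)\|_\rho$, we can fix
$\Gamma$, independently of $N$, such that $4L_\Gamma\|X(0)\|T<\log2$. By continuity, \eqref{normX} then gives
$\|X(t)\|\le2\|X(0)\|$ for $|t|\le T$. This proves \eqref{growth} for the truncated solutions. By the
Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges at each site, locally uniformly
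in $t$, to a solution of \eqref{toda} satisfying \eqref{growth}.

Finally, let two solutions with the same data be bounded by $B\jb{m}$ on $[0,T]$, where $B\ge1$. Apply
\eqref{loc} with $M=B(\jb{n}+j)$ and let $j\to\infty$. It follows that they agree for $t<1/(C_1B)$, and this
step can be repeated. Negative times are analogous.
\end{proof}

By \eqref{env}, the property $u=o(|n|)$ is therefore preserved. For $a>0$ our solution is the one from
\cite{kxz}, by the uniqueness theorem of \cite{zh}, so this settles the question of \cite{kxz} for the Toda
lattice. Linear growth cannot be admitted, as the explicit solution
\be
a(n,t)=\frac{\sqrt{n^2+1}}{\cos(2t)},\qquad b(n,t)=(2n-1)\tan(2t)
\ee
shows (similar examples are given in \cite{kxz}). Its leading term depends on $t$ and blows up.

Next we introduce norms adapted to the local speed of propagation, which is of order $\rho(n)$. Define
$s:\Z\to\R$ by $s(0)=0$, $\partial s=1/\rho$, and split $\Z$ into the finite nonempty intervals
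\be
I_k=\{n\in\Z:\ k\le s(n)<k+1\},\qquad k\in\Z.
\ee
A weight $w>0$ is called \emph{admissible} if $\rho\,\partial\log w$ is bounded, that is, if
\be\label{adm}
|\log w(n)-\log w(m)|\le\Lambda|s(n)-s(m)|
\ee
for some $\Lambda$. The weights $\rho$ and $\jb{n}$ are admissible, and so are products and real powers of
admissible weights. Since $\rho$ is comparable to a constant on $I_k$ and $\sum_{n\in I_k}1/\rho(n)\le2$, we have
\be\label{size}
|I_k|\le C\rho(n),\qquad n\in I_k.
\ee
For $1\le p\le\infty$ put
\be
\|u\|_{w,p}=\|wu\|_{\ell^p(\Z)},\qquad
\tn{u}_{w,p}=\Big\|\big(\|wu\|_{\ell^2(I_k)}\big)_{k\in\Z}\Big\|_{\ell^p(\Z)}.
\ee
The shifts are bounded in both norms. Our main result reads as follows.

\begin{theorem}\label{thmmain}
Let $w$ be admissible and $1\le p\le\infty$. Let $u(t)$ be a solution in $M_\rho$, and let
$u_0=(a_0,b_0)\in M_\rho$ satisfy $a_0(n)\neq0$ and $\inf_na(n,0)/a_0(n)>0$. Then for every $T>0$ there is a
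constant $C$ such that
\be\label{main}
\tn{u(t)-u_0}_{w,p}\le C\big(\tn{u(0)-u_0}_{w,p}+\tn{\rho\,\partial u_0}_{w,p}\big),\qquad|t|\le T.
\ee
\end{theorem}

For $\rho\equiv1$ we have $I_k=\{k\}$, the two norms coincide, and admissibility means that $w^\pm/w$ is bounded.
The assumptions of \cite[Thm.~2.5]{te} imply $\|\partial u(0)\|_{w,p}<\infty$ (the weight there is our $w^p$ if
$p<\infty$). Hence that theorem is the special case $\rho\equiv1$, $u_0=u(0)$.

The proof in \cite{te} treats the equation for $u-u_0$ as a linear equation with bounded coefficients, which
is no longer possible. We use instead a lattice version of the relative energy method of Dafermos \cite{da}
and DiPerna \cite{dp}; for local energy bounds in infinite chains compare also \cite{lll}. It will be useful
to allow a time dependent background.

\begin{lemma}\label{lemen}
Let $w$ be admissible and let $u(t)$ be a solution in $M_\rho$. Let $\bar u(n,t)$, $|t|\le T$, be $C^1$ in $t$
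with $\bar a\ne0$. Suppose that $\|\bar u(t)\|_\rho$ and $\dot{\bar a}/\bar a$ are bounded and that
$\inf_na(n,0)/\bar a(n,0)>0$. Put $\ti u=u-\bar u$ and
\[
f_1=\dot{\bar a}/\bar a-\partial\bar b,\qquad f_2=\dot{\bar b}-2\partial(\bar a^2)^-,\qquad
f=\sup_{|t|\le T}\big(\rho|f_1|+|f_2|\big).
\]
Then for all $k\in\Z$ and $|t|\le T$
\be\label{conv}
\|w\ti u(t)\|_{\ell^2(I_k)}\le C\sum_{j\in\Z}\E^{-|j-k|}\big\|w\big(|\ti u(0)|+f\big)\big\|_{\ell^2(I_j)}.
\ee
\end{lemma}

\begin{proof}
The quotient $x=a/\bar a$ remains positive. Set
\[
q=a^2-\bar a^2,\qquad V=q-2\bar a^2\log x,\qquad E=\tfrac12\ti b^2+V.
\]
From $V-\ti a^2=2\bar a^2(x-1-\log x)$ and $0\le x-1-\log x\le(x-1)^2/x$ we get
\be\label{coerc}
\ti a^2\le V\le(1+2/x)\,\ti a^2.
\ee
In particular, $|\ti u|^2\le CE$ for all times and $E\le C|\ti u|^2$ at $t=0$. Differentiation gives
$\dot V=2q(\dot a/a-\dot{\bar a}/\bar a)+2(\dot{\bar a}/\bar a)V$, and thus
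\be\label{enid}
\dot E=Q+2\frac{\dot{\bar a}}{\bar a}V-2qf_1-\ti bf_2,\qquad
Q=2q\,\partial\ti b+2\ti b\,\partial q^-=2\,\partial\big(q\ti b^+\big)^-.
\ee

Let $W(n)=\E^{-\nu|s(n)-k|}$ with $\nu=2\Lambda+2$ and $\Lambda$ from \eqref{adm}. Since $\rho=o(|n|)$, this
weight decays faster than any power of $|n|$. Moreover, $|\dot x/x|\le C\rho$ implies $E\le C\rho^3$. So
$\mathcal E(t)=\sum_nW(n)E(n,t)$ is bounded on $[-T,T]$. We can assume $\sum Wf^2<\infty$, since otherwise
the right-hand side of \eqref{conv} is infinite. Now $|\partial W|\le CW/\rho$ and $|q|\le C\rho|\ti a|$, so
summation by parts yields
\be\label{flux}
\Big|\sum_nWQ\Big|\le C\sum_nW|\ti u|^2.
\ee
Furthermore, $|2qf_1+\ti bf_2|\le C|\ti u|f\le C(E+f^2)$. Integrating \eqref{enid} in time and summing against
$W$, we obtain
\[
\mathcal E(t)\le\mathcal E(0)+C\Big|\int_0^t\mathcal E(\tau)\,d\tau\Big|+CT\sum_nWf^2,
\]
with constants independent of $k$. By Gronwall's inequality and \eqref{coerc},
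\[
\|\ti u(t)\|_{\ell^2(I_k)}^2\le C\sum_j\E^{-\nu|j-k|}\big\||\ti u(0)|+f\big\|_{\ell^2(I_j)}^2.
\]
Take square roots and use $w(n)\le C\E^{\Lambda|j-k|}w(m)$ for $n\in I_k$, $m\in I_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Choose $\bar u(t)=u_0$. Then $f\le C\rho\,(|\partial u_0|+|\partial u_0^-|)$, and \eqref{main} follows from
\eqref{conv} by Young's inequality for convolutions.
\end{proof}

\begin{corollary}\label{corlp}
Under the assumptions of Theorem~\ref{thmmain}, and with $\theta=|\frac12-\frac1p|$,
\be\label{lp}
\|u(t)-u_0\|_{w,p}\le C\big(\|\rho^\theta(u(0)-u_0)\|_{w,p}+\|\rho^{1+\theta}\partial u_0\|_{w,p}\big),\qquad|t|\le T.
\ee
\end{corollary}

\begin{proof}
By H\"older's inequality and \eqref{size} we have $\|u\|_{w,p}\le\tn{u}_{w,p}\le C\|\rho^\theta u\|_{w,p}$ for
$p\ge2$, and $\|u\|_{w,p}\le C\tn{u}_{\rho^\theta w,p}\le C\|\rho^\theta u\|_{w,p}$ for $p\le2$. Apply
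Theorem~\ref{thmmain} with the weight $w$ or $\rho^\theta w$, respectively.
\end{proof}

We turn to the example from the introduction. Let $0<\gamma<\sigma\le1$. Denote by $\mathcal S^\mu$ the class of
sequences with $\partial^jx(n)=O(n^{\mu-j\sigma})$ as $n\to+\infty$ for every $j\ge0$. We call $u_0$ a
\emph{profile} if $a_0,b_0\in\mathcal S^\gamma$ and $\liminf_{n\to\infty}n^{-\gamma}a_0(n)>0$. For instance,
$(\alpha,\beta)n^\gamma$ with $\alpha>0$ is a profile with $\sigma=1$. Let $u_j=(a_j,b_j)$ be the coefficients of the
formal power series solution with initial value $u_0$, that is,
\be\label{rec}
(j+1)a_{j+1}=\sum_{i+l=j}a_i\,\partial b_l,\qquad(j+1)b_{j+1}=2\sum_{i+l=j}\partial(a_ia_l)^-.
\ee
The classes $\mathcal S^\mu$ are shift invariant and satisfy
$\mathcal S^\mu\mathcal S^{\mu'}\subset\mathcal S^{\mu+\mu'}$ and $\partial\mathcal S^\mu\subset\mathcal S^{\mu-\sigma}$.
Hence induction shows $a_j,b_j\in\mathcal S^{\gamma-j(\sigma-\gamma)}$.

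\begin{theorem}\label{thmexp}
Let $u_0$ be a profile and $\delta\le\gamma/2$. Suppose $u(n,0)=o(|n|)$ as $|n|\to\infty$ and
$u(n,0)=u_0(n)+O(n^\delta)$ as $n\to+\infty$. If $\gamma-(N+1)(\sigma-\gamma)<\delta$, then
\be\label{exp}
u(n,t)=u_0(n)+\sum_{j=1}^Nt^ju_j(n)+O(n^{\delta+\gamma/2}),\qquad n\to+\infty,
\ee
locally uniformly in $t$. The same holds with $o$ in place of $O$ in both assumption and conclusion.
\end{theorem}

\begin{proof}
Take $\rho(n)=\jb{n}^\gamma$ for $n\ge0$, and define $\rho$ by \eqref{env} for $n<0$. Fix $T$ and put
$\bar u(n,t)=\sum_{j=0}^Nt^ju_j(n)$ for $n\ge n_0$ and $\bar u(n,t)=u(n,0)$ for $n<n_0$. If $n_0$ is large, then
$\bar a(n,t)\ge cn^\gamma$ for $n\ge n_0$, and the assumptions of Lemma~\ref{lemen} hold. By \eqref{rec}, only the
products with $i+l\ge N$ contribute to $\bar af_1$ and $f_2$. Thus
$f(n)=O(n^{\gamma-(N+1)(\sigma-\gamma)})=o(n^\delta)$ as $n\to+\infty$, while $f(n)=O(n^2)$ as $n\to-\infty$.

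Choose the admissible weight $w(n)=n^{-\delta-\gamma/2}$ for $n\ge1$ and $w(n)=\jb{n}^{-3}$ for $n\le0$. By
\eqref{size}, the numbers $\|w(|\ti u(0)|+f)\|_{\ell^2(I_j)}$ are bounded, and in the case of $o(n^\delta)$ they
tend to zero as $j\to+\infty$. Both claims now follow from \eqref{conv}.
\end{proof}

Since $u_j=o(n^\gamma)$ for $j\ge1$, the choice $\delta=\gamma/2$ gives \eqref{ext}. Suppose next that $u(n,0)$ has a
complete asymptotic expansion in powers of $n$ with leading term $(\alpha,\beta)n^\gamma$, $\alpha>0$. Its partial
sums are profiles and $\delta$ can be taken arbitrarily negative. So $u(n,t)$ has such an expansion as well,
with coefficients polynomial in $t$ and with the same leading term. This is the Toda analog of the result
of Bondareva and Shubin. The case $n\to-\infty$ is symmetric.

\section{Optimality of the loss}\label{secopt}

In this section we show that the exponents in \eqref{lp} and \eqref{exp} cannot be lowered.

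\begin{theorem}\label{thmsharp}
Let $0<\gamma<1$, $\rho(n)=\jb{n}^\gamma$, and $t_1>0$.
\begin{enumerate}
\item[(i)] Let $p\ne2$ and $\theta'<\theta=|\frac12-\frac1p|$. There are $u$, $u_0$, $w$ as in Theorem~\ref{thmmain} with
\[
\|\rho^{\theta'}(u(0)-u_0)\|_{w,p}+\|\rho^{1+\theta'}\partial u_0\|_{w,p}<\infty,\qquad\|u(t_1)-u_0\|_{w,p}=\infty.
\]
\item[(ii)] Let $\delta\le\gamma/2$, $\alpha>0$, $\beta\in\R$. There are a profile
$u_0(n)=(\alpha,\beta)n^\gamma+o(n^\gamma)$ and data $u(0)\in M_\rho$ with $u(n,0)=u_0(n)+O(n^\delta)$ such that the
remainder in \eqref{exp} at time $t_1$ is not $o(n^{\delta+\gamma/2})$. If $\delta=\gamma/2$, then
$n^{-\gamma}b(n,t_1)$ does not converge to $\beta$. If $\delta\ge2\gamma-1$, one can take
$u_0(n)=(\alpha,\beta)n^\gamma$ for $n\ge1$.
\end{enumerate}
\end{theorem}

We need bounded solutions which disperse at the full rate $t^{-1/2}$. This rate is familiar from the
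long-time asymptotics inside the light cone \cite{ka}, \cite{kt}. Here it is required uniformly in $n$ and in
the amplitude, and we give a direct proof at the end of the section.

\begin{lemma}\label{lemdisp}
There are $\eps_0,c,C>0$ such that for every $0<\eps\le\eps_0$ there is a solution
$u^\eps=(\frac12,0)+\ti u^\eps$ of \eqref{toda} with $a^\eps\ge\frac14$, $b^\eps(0,0)\ge c\eps$, and, for $t\ge0$,
\be\label{disp}
\sup_n|\ti u^\eps(n,t)|\le C\eps(1+t)^{-1/2},\qquad|\ti u^\eps(n,t)|\le C\eps\jb{n}^{-2}\quad\text{for }|n|\ge t.
\ee
\end{lemma}

By \eqref{enid} with $\bar u=(\frac12,0)$, the total energy $\sum_nE$ of $u^\eps$ is conserved. It is comparable to
$\|\ti u^\eps(t)\|_{\ell^2}^2$ and at least $c^2\eps^2/2$. Together with \eqref{disp} this gives, for large $t$,
\be\label{displp}
\begin{aligned}
&\|\ti u^\eps(t)\|_{\ell^p}\le C\eps t^{-\theta}&&\text{if }p\ge2,\\
&\|\ti u^\eps(0)\|_{\ell^p}\le C\eps,\qquad\|\ti u^\eps(t)\|_{\ell^p(|n|\le t)}\ge c\eps t^{\theta}&&\text{if }p\le2.
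\end{aligned}
\ee
For the last bound note that the sites $|n|>t$ carry energy $O(\eps^2t^{-3})$, and use
$\|x\|_{\ell^p}^p\ge\|x\|_{\ell^2}^2\|x\|_{\ell^\infty}^{p-2}$.

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
In part (i) take $\alpha=1$, $\beta=0$. Fix $\sigma\in(\gamma,1)$, put $n_k=4^k$, and let $\zeta$ be a smooth function
which equals one on $[-1,1]$ and is supported in $[-2,2]$. Define
\[
\phi(n)=n-(n-n_k)\,\zeta\big((n-n_k)/n_k^\sigma\big)\quad\text{for }|n-n_k|\le2n_k^\sigma,\ k\text{ large},
\]
and $\phi(n)=\max(|n|,1)$ elsewhere. Then $u_0=(\alpha,\beta)\phi^\gamma$ is a profile, and it equals
$(\alpha,\beta)n_k^\gamma$ for $|n-n_k|\le n_k^\sigma$.

Let $\lambda_k=2\alpha n_k^\gamma$ and $0<\eps_k\le\eps_0$. By the symmetries of \eqref{toda}, both
\begin{align}
U_k(n,t)&=(0,\beta n_k^\gamma)+\lambda_k\,(a^{\eps_k},-b^{\eps_k})\big(n-n_k,\lambda_k(t_1-t)\big),\label{foc}\\
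U_k(n,t)&=(0,\beta n_k^\gamma)+\lambda_k\,(a^{\eps_k},b^{\eps_k})\big(n-n_k,\lambda_kt\big)\label{spr}
\end{align}
are solutions. Having chosen one of them, we set $u(n,0)=U_k(n,0)$ on
\[
J_k=\{n:\ |n-n_k|\le2An_k^\gamma\},\qquad k\ge k_0,
\]
and $u(n,0)=u_0(n)$ elsewhere. If $k_0$ is large in terms of $A$, then $\|u(0)\|_\rho$ is bounded independently of $A$.
By Theorem~\ref{thmgrowth}, $u$ and $U_k$ are thus bounded by $Bn_k^\gamma$ on $J_k\times[0,t_1]$, with $B$
independent of $A$. Fix $A\ge\max(2\alpha t_1,6C_1Bt_1)$. Then Lemma~\ref{lemloc} with $j=\lfloor An_k^\gamma\rfloor$ gives,
for large $k$,
\be\label{close}
|u(n,t_1)-U_k(n,t_1)|\le2Bn_k^\gamma\,\E^{-\lfloor An_k^\gamma\rfloor},\qquad|n-n_k|\le\lambda_kt_1.
\ee

(ii) Use \eqref{foc} with $\eps_k=\eps_0n_k^{\delta-\gamma/2}$. By \eqref{disp}, on $J_k$ we have
\[
|u(n,0)-(\alpha,\beta)n_k^\gamma|\le C\lambda_k\eps_k(\lambda_kt_1)^{-1/2}=O(n_k^\delta).
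\]
On the other hand, \eqref{close} and $b^\eps(0,0)\ge c\eps$ show that
$|b(n_k,t_1)-\beta n_k^\gamma|\ge c'n_k^{\delta+\gamma/2}$ for large $k$. Since $u_j(n_k)=0$ for $1\le j\le N$ and large $k$, the
first two claims follow. If $\delta\ge2\gamma-1$, repeat the construction with $\phi(n)=\max(|n|,1)$. Then
$u_0(n)-u_0(n_k)$ for $n\in J_k$ and $u_j(n_k)$ for $j\ge1$ are $O(n_k^{2\gamma-1})=O(n_k^\delta)$, and the conclusion is the same.

(iii) is not needed; it remains to prove (i). Take $\eps_k=\eps_0$. For $p>2$ use \eqref{foc} and put $N_k=\lambda_k$. For $p<2$ use \eqref{spr} and put
$N_k=\lambda_k^{1+\theta}$. In both cases \eqref{displp} and \eqref{close} imply, for large $k$,
\[
\|u(0)-u_0\|_{\ell^p(J_k)}\le CN_k\lambda_k^{-\theta},\qquad\|u(t_1)-u_0\|_{\ell^p(J_k)}\ge cN_k.
\]
Define
\[
w(n)=\sum_{k\ge k_0}\frac{k}{N_k}\,\E^{-|s(n)-s(n_k)|},
\]
which satisfies \eqref{adm} with $\Lambda=1$. If $|n-n_k|\ge n_k^\sigma-1$, then
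$|s(n)-s(n_k)|\ge c\max(|n|,n_k)^{\sigma-\gamma}$. Hence $w$ decays faster than any power on the support of
$\partial u_0$, and $w$ is comparable to $k/N_k$ on $J_k$. Consequently
$\|\rho^{1+\theta'}\partial u_0\|_{w,p}<\infty$, and
\[
\|\rho^{\theta'}(u(0)-u_0)\|_{w,p}\le C\sum_kk\lambda_k^{\theta'-\theta}<\infty,
\]
whereas $\|w(u(t_1)-u_0)\|_{\ell^p(J_k)}\ge ck$ for all large $k$.
\end{proof}

The solutions in Lemma~\ref{lemdisp} will come from the Marchenko equation for the Schur flow. The Szeg\H{o}
recursion \eqref{szego} and the passage \eqref{miura} to the Toda lattice are classical, and \eqref{dp2} is a perturbed
form of the discrete Painlev\'e~II equation (see \cite{go} for background). The operator $D$ below plays the role
of the Galilean operator in the theory of the Schr\"odinger equation. We derive all identities that we use.

\begin{proof}[Proof of Lemma~\ref{lemdisp}]
\emph{Step 1: The Marchenko equation.}
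Fix a smooth, odd, $2\pi$-periodic function $\chi\not\equiv0$ with $|\chi|\le1$, $\chi(\varphi)\sin\varphi\ge0$, and
$\chi(\varphi)=0$ for $|\cos\varphi|\ge\frac12$. The numbers
\[
F_m=\frac{\eps}{2\pi\I}\int_{-\pi}^\pi\chi(\varphi)\E^{\I(m\varphi+2t\sin\varphi)}d\varphi,\qquad
G_m=\frac{\eps}{2\pi}\int_{-\pi}^\pi\chi'(\varphi)\E^{\I(m\varphi+2t\sin\varphi)}d\varphi
\]
are real and satisfy $\dot F_m=F_{m+1}-F_{m-1}$ and $mF_m+t(F_{m+1}+F_{m-1})=G_m$. Let $K=K_m$ and $G$ be the
symmetric operators on $\ell^2(\Z)$ with matrices $(F_{m+j+l})_{j,l}$ and $(G_{m+j+l})_{j,l}$. Then $\|K\|\le\eps$ and
$\|G\|=O(\eps)$. With $(Dx)(j)=(2j+m)x(j)+t\big(x(j+1)+x(j-1)\big)$ we have
\be\label{Kid}
K_{m\pm1}=S^\pm K=KS^\mp,\qquad\dot K=(S^+-S^-)K,\qquad DK+KD=2G.
\ee

Call $(x-Ky,\,y-Kx)$ the residual of the pair $(x,y)$; it depends on the pair through a symmetric operator.
Since $\|K\|<1$, a pair supported in $j\ge0$ is determined by the restriction of its residual to $j\ge0$, and this
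restriction is arbitrary. Let $(x,y)=(x_m,y_m)$ be the pair for which it equals $(\delta_0,0)$, and let
$(\xi,\eta)=(\xi_m,\eta_m)$ be the full residual. Thus $\xi$, $\eta$ vanish for $j>0$, $\xi(0)=1$, and $\eta(0)=0$. If $\Pi$
is the projection onto $j\ge0$ and $\hat K=\Pi K\Pi$, then $x=(1-\hat K^2)^{-1}\delta_0$ and $y=\hat Kx$. All four
sequences decay rapidly, because $F$ does. Uniformly in $m$ and $t$,
\be\label{small}
\|x-\delta_0\|+\|\xi-\delta_0\|=O(\eps^2),\qquad\|y\|+\|\eta\|=O(\eps).
\ee

Put $\kappa_m=x_m(0)\ge1$ and $\omega_m=-\eta_{m+1}(-1)$. With respect to $K_m$, the pair $(x_{m+1},S^-y_{m+1})$ has residual
$(\xi_{m+1},S^-\eta_{m+1})$, which equals $(\delta_0,-\omega_m\delta_0)$ on $j\ge0$. The pair $(y,x)$ has residual $(\eta,\xi)$. Hence
\be\label{szego}
x_{m+1}=x-\omega_my,\qquad S^-y_{m+1}=y-\omega_mx,\qquad S^-\eta_{m+1}=\eta-\omega_m\xi.
\ee
Reading off components, we find $\kappa_{m+1}=(1-\omega_m^2)\kappa_m$ and
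\be\label{comp}
\begin{aligned}
y(0)&=\kappa_m\omega_m,& y(1)&=\kappa_{m+1}\omega_{m+1}+\omega_mx(1),\\
\eta(-1)&=-\omega_{m-1},&\eta(-2)&=-\omega_{m-2}-\omega_{m-1}\xi_{m-1}(-1).
\end{aligned}
\ee
In particular, $|\omega_m|\le\|y_m\|=O(\eps)$.

Write $S^k=(S^+)^k$ for $k\in\Z$. As $S^kK$ is symmetric,
$\spr{x}{S^k\xi}-\spr{y}{S^k\eta}=\spr{x}{S^kx}-\spr{y}{S^ky}$. The right-hand side is even in $k$, and the left-hand side
vanishes for $k\ge1$. Therefore
\be\label{wron}
\spr{x}{S^{-k}\xi}=\spr{y}{S^{-k}\eta},\qquad k\ge1.
\ee
For $k=1$ this reads $\kappa_m\xi(-1)+x(1)=-\kappa_m\omega_m\omega_{m-1}$. Combined with \eqref{comp}, it gives
\be\label{pair}
\begin{gathered}
\spr{y}{S^-\xi}=\kappa_m\big((1-\omega_m^2)\omega_{m+1}-\omega_m^2\omega_{m-1}\big),\\
\spr{x}{S^-\eta}=-\kappa_m\omega_{m-1},\qquad\spr{y}{S^-\eta}=-\kappa_m\omega_m\omega_{m-1}.
\end{gathered}
\ee

\emph{Step 2: The Toda solution.}
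On $j\ge0$ the residual of $(\dot x,\dot y)$ is $(\dot Ky,\dot Kx)$. Pair it with $(x,y)$ and with $(y,x)$. Using
\eqref{Kid}, $Kx=y-\eta$, and $Ky=x-\xi$, we obtain
\begin{align*}
\dot x(0)&=2\spr{y}{\dot Kx}=2\spr{y}{S^-\eta},\\
\dot y(0)&=\spr{y}{\dot Ky}+\spr{x}{\dot Kx}=\spr{y}{S^-\xi}+\spr{x}{S^-\eta}.
\end{align*}
By \eqref{pair}, $\omega_m=y(0)/x(0)$ solves the Schur flow $\dot\omega_m=(1-\omega_m^2)(\omega_{m+1}-\omega_{m-1})$.
It follows that $z_m=(1-\omega_m)(1+\omega_{m+1})$ solves $\dot z_m=z_m(z_{m+1}-z_{m-1})$, and hence
\be\label{miura}
a^\eps(n)=\tfrac12\sqrt{z_{2n}z_{2n+1}},\qquad b^\eps(n)=\tfrac12(z_{2n-1}+z_{2n})-1
\ee
solves \eqref{toda}. Since $\omega_m=F_m+O(\eps^3)$,
\[
b^\eps(0,0)=\frac{F_1(0)-F_{-1}(0)}{2}+O(\eps^2)=\frac{\eps}{2\pi}\int_{-\pi}^\pi\chi(\varphi)\sin\varphi\,d\varphi+O(\eps^2)\ge c\eps.
\]
Moreover, $|\ti u^\eps(n)|\le C\max_{2n-1\le m\le2n+2}|\omega_m|$. So it suffices to show that
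$|\omega_m|\le C\eps\jb{m}^{-2}$ for $|m|\ge\frac32t$ and that $\mu=\sup_m|\omega_m|\le C\eps t^{-1/2}$ for $t\ge1$.

\emph{Step 3: The region $|m|\ge\frac32t$.}
For $|l|\ge\frac32t$ we have $|l+2t\cos\varphi|\ge|l|/3$ on the support of $\chi$. Three integrations by parts give
\be\label{nonst}
\Big|\sum_jF_{l+j}\psi(j)\Big|\le C\eps\jb{l}^{-3}\sum_j\jb{j}^3|\psi(j)|,\qquad|l|\ge\tfrac32t.
\ee
For $m\ge\frac32t$, the choice $\psi=\delta_0$ yields $|\omega_m|\le\|y\|\le2\|\hat K\delta_0\|\le C\eps\jb{m}^{-5/2}$.

For $m\le-\frac32t$, note that $K^2$ is the convolution with the Fourier coefficients of $\eps^2\chi^2$. Hence
$\psi=(1-\Pi K^2\Pi)^{-1}\delta_0$ is independent of $m$ and $t$, and a Neumann series shows $\sum_j\jb{j}^3|\psi(j)|\le2$.
We have $\hat K^2=\Pi K^2\Pi-\Pi K(1-\Pi)K\Pi$ and
\[
\kappa_m=\spr{\delta_0}{(1-\hat K^2)^{-1}\delta_0}\ge2\psi(0)-\spr{\psi}{(1-\hat K^2)\psi}.
\]
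Thus $\psi(0)-\|(1-\Pi)K_m\psi\|^2\le\kappa_m\le\psi(0)$ for all $m$. By \eqref{nonst} we conclude
\[
\omega_m^2\le\kappa_m-\kappa_{m+1}\le\|(1-\Pi)K_{m+1}\psi\|^2\le C\eps^2\jb{m}^{-5}.
\]

\emph{Step 4: The region $|m|\le\frac32t$, $t\ge1$.}
From $DK+KD=2G$ we get
\[
\spr{x}{Gx}-\spr{y}{Gy}=\spr{y}{D\xi}-\spr{x}{D\eta}=m\,y(0)+t\spr{y}{S^-\xi}-t\spr{x}{S^-\eta}.
\]
The left-hand side is $O(\eps)$, so \eqref{pair} implies, for all $m$,
\be\label{dp2}
m\omega_m+t(1-\omega_m^2)(\omega_{m+1}+\omega_{m-1})=O(\eps).
\ee
In the same way, using $KS^+x=S^-(y-\eta)$ and $KS^-y=S^+(x-\xi)$, and then the supports and \eqref{wron},
\begin{align*}
2\spr{S^+x}{Gy}-2\spr{S^-y}{Gx}&=\spr{x}{(DS^+-S^-D)\xi}+\spr{y}{(S^+D-DS^-)\eta}\\
&=2\kappa_m\xi(-1)-2m\spr{y}{S^-\eta}-2t\spr{y}{S^{-2}\eta}.
\end{align*}
By \eqref{small}, both the left-hand side and $\xi(-1)$ are $O(\eps^2)$. Insert
$\spr{y}{S^{-2}\eta}=y(0)\eta(-2)+y(1)\eta(-1)$ and \eqref{comp}, and divide by $2t$, to find
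\[
\frac mt\,\omega_m\omega_{m-1}+\omega_m\omega_{m-2}+\omega_{m+1}\omega_{m-1}=O(\eps^2/t+\eps^2\mu^2).
\]
Now eliminate $\omega_{m+1}$ and $\omega_{m-2}$ by means of \eqref{dp2} at $m$ and at $m-1$. Since $\mu=O(\eps)$, this gives
\[
\omega_m^2+\omega_{m-1}^2+\frac mt\,\omega_m\omega_{m-1}=O(\eps^2/t+\eps^2\mu^2).
\]
For $|m|\le\frac32t$ the left-hand side is at least $\omega_m^2/4$. Together with Step~3 we arrive at
$\mu^2\le C\eps^2/t+C\eps^2\mu^2$, and the last term can be absorbed if $\eps_0$ is small.
\end{proof}

\section{Extension to the Toda and Kac--van Moerbeke hierarchies}\label{sechier}

We recall the Toda hierarchy (see \cite{bght}, \cite[Chap.~12]{tjac}). Let $\mathsf p$ be a real monic polynomial of degree
$d=r+1\ge1$. Denote the matrix elements of $\mathsf p(H)$ by $\mathsf p_{n,m}$ and set
\be
g(n)=\mathsf p_{n,n},\qquad h(n)=2a(n)\,\mathsf p_{n,n+1}.
\ee
The $r$-th Toda equation is
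\be\label{tl}
\dot a=a\,\partial g,\qquad\dot b=\partial h^-.
\ee
It is equivalent to $\dot H=PH-HP$, where $P$ is the strictly upper minus the strictly lower triangular part of
$\mathsf p(H)$. The case $\mathsf p(z)=z$ is \eqref{toda}. The sequences $g$ and $h$ are translation invariant polynomials in
finitely many neighboring values of $u$, of degrees at most $d$ and $d+1$. The local speed is now
\[
v=\rho^d.
\]
Accordingly, we assume $\rho\ge1$ and $\partial v(n)\to0$ as $|n|\to\infty$, and we define $s$, $I_k$, admissible weights, and
$\tn{\cdot}_{w,p}$ with $v$ in place of $\rho$. The space $M_\rho$ is unchanged. Applying \eqref{env} to $|u|^d$, we see
that all data of order $o(|n|^{1/d})$ are covered. This is the growth condition of \cite{kxz}.

\begin{theorem}\label{thmhier}
Theorem~\ref{thmgrowth} holds for \eqref{tl}, with constants which also depend on $\mathsf p$. Under the assumptions of
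Theorem~\ref{thmmain}, and for $|t|\le T$,
\begin{align*}
\tn{u(t)-u_0}_{w,p}&\le C\big(\tn{u(0)-u_0}_{w,p}+\tn{v\,\partial u_0}_{w,p}\big),\\
\|u(t)-u_0\|_{w,p}&\le C\big(\|v^\theta(u(0)-u_0)\|_{w,p}+\|v^{1+\theta}\partial u_0\|_{w,p}\big).
\end{align*}
Moreover, let $u_0$ be a profile with $d\gamma<\sigma$, and let $\sum_jt^ju_j$ be the formal solution of \eqref{tl}. Suppose
$u(n,0)=o(|n|^{1/d})$ as $|n|\to\infty$ and $u(n,0)=u_0(n)+O(n^\delta)$ as $n\to+\infty$, where $\delta<\gamma$. If
$\gamma-(N+1)(\sigma-d\gamma)<\delta$, then \eqref{exp} holds with remainder $O(n^{\delta+d\gamma/2})$, and likewise with $o$ in place of $O$.
\end{theorem}

\begin{proof}
We go through the arguments of Section~\ref{seccp}. Below, $\ell$ is a sufficiently large integer depending only on $d$.

\emph{Existence and uniqueness.}
Lemma~\ref{lemloc} holds with the sites $|m-n|\le j\ell$ and with $C_1M^d$ in place of $C_1M$. Since $v(n)\le C\jb{n}$,
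uniqueness follows as before. For the a priori bound put $v_\Gamma=\rho_\Gamma^d$ and $L_\Gamma=\sup|\partial v_\Gamma|$, which again tends to
zero. The matrix $Y+Y^*$ has the entries
\[
P_{n,m}\Big(\sqrt{\rho_\Gamma(m)/\rho_\Gamma(n)}-\sqrt{\rho_\Gamma(n)/\rho_\Gamma(m)}\Big),\qquad|n-m|\le d.
\]
The first factor is at most $C(1+\|X\|)^dv_\Gamma(n)$ and the second at most $CL_\Gamma/v_\Gamma(n)$ in absolute value. Hence
$\|Y+Y^*\|\le CL_\Gamma(1+\|X\|)^d$, and \eqref{normX} gives \eqref{growth} for large $\Gamma$.

\emph{The energy estimate.}
Let $\bar g$, $\bar h$ be formed from $\bar u$. The first identity in \eqref{enid} remains valid with
\[
f_1=\dot{\bar a}/\bar a-\partial\bar g,\qquad f_2=\dot{\bar b}-\partial\bar h^-,\qquad
Q=2q\,\partial(g-\bar g)+\ti b\,\partial(h-\bar h)^-,
\]
and $E$ is still polynomially bounded. We claim that \eqref{flux} can be replaced by
\be\label{flux2}
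\Big|\sum_nWQ\Big|\le C\sum_nW(1+\Delta)|\ti u|^2,\qquad\Delta(n)=\rho(n)^{d-1}\sum_{|m-n|\le\ell}|\partial\bar u(m)|.
\ee

The $(n,n+1)$ entry of $\mathsf p(H)H=H\mathsf p(H)$, multiplied by $2a(n)$, reads $2a^2\partial g=h\,\partial b+\partial y^-$, where
$y(n)=2a(n)a(n+1)\mathsf p_{n,n+2}$. Thus
\[
2a^2\partial g+b\,\partial h^-=\partial(hb^++y)^-.
\]
So if $\bar u$ is constant in $n$ and $\ti u$ has finite support, then $\sum_nQ(n)=0$ by telescoping.

For general $\bar u$, expand $Q$ into monomials in the values of $\ti u$, and collect those which are translates of each other:
\[
Q(n)=\sum_{\mathfrak m}\sum_jc_{\mathfrak m,j}(n)\,\mathfrak m(n+j).
\]
Both sums are finite. Each representative $\mathfrak m$ has some degree $k\ge2$, and $c_{\mathfrak m,j}(n)$ is a polynomial of degree at most
$d+2-k$ in the values of $\bar u$ near $n$. Then
\be\label{resum}
\sum_nW(n)Q(n)=\sum_{\mathfrak m}\sum_n\mathfrak m(n)\sum_jW(n-j)\,c_{\mathfrak m,j}(n-j).
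\ee
Take $W\equiv1$, $\bar u$ constant, and $\ti u$ of finite support. The left-hand side vanishes and the monomials $\mathfrak m(n)$ are distinct, so
$\sum_jc_{\mathfrak m,j}=0$ for every constant background. In the general case we compare the inner sum in \eqref{resum} with
the one for the constant weight $W(n)$ and the constant background $\bar u(n)$. Since $|\partial W|\le CW/v$, it is bounded by
$CW(n)\rho(n)^{2-k}(1+\Delta(n))$. On the other hand, $|\ti u|\le C\rho$ implies
$|\mathfrak m(n)|\le C\rho(n)^{k-2}\sum_{|m-n|\le\ell}|\ti u(m)|^2$. After enlarging $\ell$ we obtain \eqref{flux2}.

Finally, $\Delta|\ti u|^2\le|\ti u|^2+C\rho\,\Delta\,1_{\{\Delta>1\}}|\ti u|$. Hence Lemma~\ref{lemen} holds for \eqref{tl} with
\[
f=\sup_{|t|\le T}\big(\rho|f_1|+|f_2|+\rho\,\Delta\,1_{\{\Delta>1\}}\big).
\]

\emph{Conclusion.}
For $\bar u=u_0$ we have $f(n)\le Cv(n)\sum_{|m-n|\le\ell}|\partial u_0(m)|$. The two norm estimates follow as before, now with
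$|I_k|\le Cv(n)$. For a profile, induction gives $u_j\in\mathcal S^{\gamma-j(\sigma-d\gamma)}$. With $\bar u$ as in the proof of
Theorem~\ref{thmexp}, both $\dot{\bar a}/\bar a$ and $\Delta$ are $O(n^{d\gamma-\sigma})$ as $n\to+\infty$. Thus
$f(n)=O(n^{\gamma-(N+1)(\sigma-d\gamma)})$ as $n\to+\infty$, and $f(n)=O(\rho(n)^{d+1})=O(n^2)$ as $n\to-\infty$. That proof now applies with
$w(n)=n^{-\delta-d\gamma/2}$ for $n\ge1$.
\end{proof}

If $\mathsf p$ is even, then $b=0$ implies $h=0$, and \eqref{tl} reduces to an equation of the Kac--van Moerbeke hierarchy \cite{mt}.
Theorem~\ref{thmhier} therefore applies to this hierarchy too. For example, $\mathsf p(z)=z^2$ gives the lattice
$\dot a=a\big((a^+)^2-(a^-)^2\big)$. For data of order $o(|n|^{1/2})$ with $a(n,0)=\alpha n^\gamma+o(1)$ as $n\to+\infty$, where $\alpha>0$ and
$0<\gamma<\frac12$, we obtain $a(n,t)=\alpha n^\gamma+o(n^\gamma)$ for all $t\in\R$.

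\end{document}
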